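# A short proof of the GM-MDS theorem via minimal vanishing sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** The GM-MDS theorem of Lovett and of Yildiz and Hassibi says that every $k\times n$ zero pattern satisfying the MDS condition is realized by an MDS matrix over every field with at least $n+k-1$ elements. We deduce it from one inequality for vanishing sums of polynomials with no vanishing subsum. The inequality has a half-page proof, which uses no linear algebra and no Hall-type condition. The same proof also gives the extension of the theorem to arbitrary polynomial codes, due to Brakensiek, Dhar and Gopi.

## 1. Introduction

Let $1\le k\le n$. A $k\times n$ matrix is *MDS* if all its $k\times k$ minors are nonzero. Given sets $S_i$ and a nonempty index set $I$, write $S_I=\bigcap_{i\in I}S_i$.

**Theorem 1 (GM-MDS).** *Let $S_1,\dots,S_k\subseteq[n]$ satisfy*

$$|I|+|S_I|\le k\qquad\text{for all nonempty }I\subseteq[k].\tag{$\star$}$$

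*Over every field $\mathbb F$ with $|\mathbb F|\ge n+k-1$ there is a $k\times n$ MDS matrix $A$ with $A_{ij}=0$ whenever $j\in S_i$. Moreover, $A$ can be chosen to generate a Reed–Solomon code.*

### Previous proofs

Dau, Song and Yuen [DSY] conjectured Theorem 1 and reduced it to the linear independence of certain polynomials with indeterminate roots. Lovett [L] and Yildiz and Hassibi [YH] proved it independently. These are the two proofs cited in the recent survey [BG], and I know of no simpler one.

Both proofs generalize $(\star)$ to a Hall-type condition with multiplicities, and show by induction that this condition implies linear independence.

- Lovett studies a counterexample that is minimal in four parameters, through five lemmas and a final reduction.
- Yildiz and Hassibi study a generalized Sylvester determinant by lexicographic induction on three parameters. Beyond the base cases, their three cases construct four smaller instances. For each instance they verify the Hall-type condition on all subsets.

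Brakensiek, Dhar and Gopi [BDG] extended the theorem to all polynomial codes. They follow the same strategy, within a theory of "higher order MDS codes with a basis" developed for that purpose.

### What is new

The theorems below are known. The contribution is a simpler proof, obtained by inducting on a different statement. We take a single identity $f_1+\dots+f_m=0$ with no vanishing subsum, and prove a single inequality about it (Lemma 2).

The hypothesis "no vanishing subsum" costs nothing to maintain. It survives when terms are added together, and after taking leading coefficients it is restored by passing to a subsum. This removes the following parts of the earlier proofs.

1. **The Hall-type condition leaves the induction.** Nothing is verified subset by subset, and there is no case distinction on whether a tight set exists.
2. **The span argument for tight sets disappears.** Earlier proofs show that a tight subfamily is independent and can be replaced by a full space of multiples. Here we just add up some terms.
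3. **The reductions that lower the dimension disappear.** These are Case 2 of [YH], and Lemmas 2.2 and 2.6 and the final step of [L].
4. **Nothing is factored or divided.** For this reason the proof applies unchanged to polynomial codes (Section 4.2).

Some ingredients come from the earlier work. Grouping rows, and degenerating an evaluation point that is not a root of an extremal row, both occur in [L] and [YH]. The quantity $d_I$ below is the one in their Hall-type conditions. The padding and degree count in Section 3 are standard [DSY, L]. The form of Lemma 2, a degree bound for sums with no vanishing subsum, is modelled on the *abc*-type theorem of Brownawell and Masser [BM]. No result from any of these papers is used.

Sections 2 and 3 contain the whole proof of Theorem 1.

## 2. An inequality for minimal vanishing sums

Let $\mathbb F$ be any field, let $n\ge0$, and let $R_n=\mathbb F[a_1,\dots,a_n]$ be the polynomial ring. For an integer $t$ and a set $S\subseteq[n]$, say that $f\in R_n[x]$ has **type $(t,S)$** if

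$$\deg_x f<t\qquad\text{and}\qquad f(a_j)=0\ \text{ for all }j\in S.$$

A polynomial may have many types. We use two facts.

**(A)** *If $f\neq0$ has type $(t,S)$, then $|S|<t$.*

This is the usual bound on the number of roots.

**(B)** *Let $f$ have type $(t,S)$ and degree at most $e$ in $a_n$. Let $f'\in R_{n-1}[x]$ be the coefficient of $a_n^e$ in $f$. Then $f'$ has type $(t',S\setminus\{n\})$, where $t'=t-1$ if $n\in S$ and $t'=t$ otherwise.*

Indeed, for $j<n$, the value $f'(a_j)$ is the coefficient of $a_n^e$ in $f(a_j)$. Also $\deg_x f'<t$, and the coefficient of $x^{t-1}$ in $f'$ equals the coefficient of $a_n^{e+t-1}$ in $f(a_n)$. The latter is zero if $n\in S$.

Call a vanishing sum $f_1+\dots+f_m=0$ **minimal** if $m\ge2$ and no nonempty proper subsum is zero. In particular, its terms are nonzero. Every vanishing sum with a nonzero term contains a minimal one: discard the zero terms and take a smallest nonempty vanishing subsum.

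Given types $(t_1,S_1),\dots,(t_m,S_m)$ and a nonempty $I\subseteq[m]$, put

$$t_I=\max_{i\in I}t_i,\qquad d_I=t_I-|S_I|,\qquad d_i=t_i-|S_i|.$$

If each $f_i$ has type $(t_i,S_i)$, then $\sum_{i\in I}f_i$ has type $(t_I,S_I)$.

**Lemma 2.** *Let $f_1+\dots+f_m=0$ be a minimal vanishing sum in $R_n[x]$, where $f_i$ has type $(t_i,S_i)$. Then*

$$d_{[m]}<d_1+\dots+d_m.$$

*Proof.* We use strong induction on $m+n$. Order the terms so that $t_1\ge t_2\ge\dots\ge t_m$. We first find a set $I\subseteq[m]$ with $|I|\ge2$ such that

$$d_I\le\sum_{i\in I}d_i,\qquad\text{with strict inequality if }1\in I.\tag{1}$$

If $S_1=[n]$, which includes the case $n=0$, take $I=\{1,2\}$. The polynomial $f_1=-(f_2+\dots+f_m)$ has type $(t_2,[n])$, so (A) gives $d_1+d_2-d_I=t_2-n>0$.

Otherwise, rename the variables so that $n\notin S_1$. Let $a_n^e$ be the highest power of $a_n$ occurring in any of the $f_i$, and let $f_i'$ be its coefficient in $f_i$. The $f_i'$ sum to zero and are not all zero. Choose $I$ so that $\sum_{i\in I}f_i'=0$ is minimal. By (B), $f_i'\in R_{n-1}[x]$ has type $(t_i',S_i\setminus\{n\})$, and $t_i'-|S_i\setminus\{n\}|=d_i$. Induction gives

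$$\max_{i\in I}t_i'-|S_I\setminus\{n\}|<\sum_{i\in I}d_i.$$

The left side is at least $d_I-1$, because $t_i'\ge t_i-1$. If $1\in I$, it is at least $d_I$, because $t_1'=t_1=t_I$. This proves (1).

If $I=[m]$, then (1) is the assertion of the lemma. If not, return to the original sum and replace the terms $f_i$, $i\in I$, by the single term $\sum_{i\in I}f_i$, of type $(t_I,S_I)$. The new vanishing sum is shorter. It is still minimal, because its proper subsums are proper subsums of the original. The largest degree bound and the intersection of all the sets are unchanged. So induction and (1) give

$$d_{[m]}<d_I+\sum_{i\notin I}d_i\le\sum_{i=1}^m d_i.\qquad\blacksquare$$

The inequality is sharp. For the identity

$$(a_2-a_3)(x-a_1)+(a_3-a_1)(x-a_2)+(a_1-a_2)(x-a_3)=0,$$

with types $(2,\{i\})$, it reads $2<3$.

## 3. Proof of Theorem 1

By $(\star)$, each $S_i$ has at most $k-1$ elements. Enlarge each $S_i$ to exactly $k-1$ elements using new indices $n+1,\dots,N$, each placed in only one set. Intersections of two or more sets do not change, so $(\star)$ still holds. Put

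$$p_i=\prod_{j\in S_i}(x-a_j)\in R_N[x].$$

Let $M$ be the $k\times k$ matrix whose $i$th row lists the coefficients of $1,x,\dots,x^{k-1}$ in $p_i$.

Suppose that $\det M=0$. Then $\sum_i w_ip_i=0$ for some $w_i\in R_N$, not all zero. Take a minimal vanishing subsum, indexed by $I$. Its terms have types $(k,S_i)$, so every $d_i$ is $1$. Lemma 2 gives $k-|S_I|<|I|$, contradicting $(\star)$. Hence $\det M\ne0$.

By $(\star)$ with $I=[k]$, each index $j$ lies in at most $k-1$ of the sets. So $a_j$ occurs in at most $k-1$ rows of $M$, with degree at most one in each. The nonzero polynomial

$$\det M\cdot\prod_{1\le j<l\le n}(a_j-a_l)$$

therefore has degree at most $(k-1)+(n-1)<|\mathbb F|$ in each variable. Such a polynomial is nonzero at some point $\alpha\in\mathbb F^N$, as one sees by substituting one variable at a time.

Define $A_{ij}=\prod_{l\in S_i}(\alpha_j-\alpha_l)$ for $i\in[k]$ and $j\in[n]$. Then $A_{ij}=0$ whenever $j\in S_i$. Also $A=M(\alpha)V$, where $M(\alpha)$ is invertible and $V$ is the $k\times n$ Vandermonde matrix on the distinct points $\alpha_1,\dots,\alpha_n$. Thus $A$ is MDS and generates a Reed–Solomon code. $\blacksquare$

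## 4. Stronger forms

This section is not needed for Theorem 1. It shows that the shorter proof also yields the known generalizations below.

### 4.1. The general theorems of Yildiz–Hassibi and Lovett

Let $K=\mathbb F(a_1,\dots,a_n)$. Let $U(t,S)$ be the space of polynomials in $K[x]$ of degree less than $t$ that vanish at $a_j$ for all $j\in S$.

**Corollary 3.** *If $\sum_{i\in I}d_i\le d_I$ for all nonempty $I\subseteq[m]$, then the sum $U(t_1,S_1)+\dots+U(t_m,S_m)$ is direct.*

*Proof.* Given a nontrivial relation, clear denominators and pass to a minimal vanishing subsum. Lemma 2 then contradicts the hypothesis. $\blacksquare$

This is the hard direction of the main theorem of [YH]. In their notation, $r_i=d_i$ and $\alpha_j=-1/a_j$.

Lovett's general theorem [L, Theorem 1.7] concerns sets $S_i\subseteq[n-1]$ and integers $e_i\ge0$ with $|S_i|+e_i<k$. Let $W_i\subseteq K[x]$ be the space of multiples of

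$$(x-a_n)^{e_i}\prod_{j\in S_i}(x-a_j)$$

of degree less than $k$. The theorem says that $\sum_i W_i$ is direct, provided that

$$\sum_{i\in I}\bigl(k-e_i-|S_i|\bigr)\le k-\min_{i\in I}e_i-|S_I|\qquad\text{for all nonempty }I.$$

To deduce it, apply the injective $K$-linear map $f\mapsto x^{k-1}f(a_n+1/x)$. It sends $W_i$ into the polynomials of degree less than $t_i=k-e_i$ that vanish at $b_j=1/(a_j-a_n)$ for $j\in S_i$. The elements $b_1,\dots,b_{n-1}$ are algebraically independent generators of $K$ over $\mathbb F(a_n)$. So Corollary 3 applies over the ground field $\mathbb F(a_n)$, and its hypothesis is exactly Lovett's.

### 4.2. Polynomial codes

Now let $x$ and each $a_j$ be an $r$-tuple of indeterminates, with $r\ge1$. Let $R_n$ be the polynomial ring over $\mathbb F$ in all the coordinates of $a_1,\dots,a_n$, and let $K$ be its fraction field. The following is the zero-pattern form of [BDG, Theorem 1.4]. It includes generic Gabidulin codes, where $\phi_s=x^{q^{s-1}}$.

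**Theorem 4.** *Let $\phi_1,\dots,\phi_k\in\mathbb F[x]$ be linearly independent, let $k\le n$, and let $S_1,\dots,S_k\subseteq[n]$ satisfy $(\star)$. Then the $K$-span of the $\phi_s$ has a basis $f_1,\dots,f_k$ such that $f_i(a_j)=0$ whenever $j\in S_i$. The matrix $(f_i(a_j))$ is MDS.*

*Proof.* Order exponent vectors lexicographically. After a change of basis, we may assume that $\phi_s$ has leading term $x^{\delta_s}$, where $\delta_1<\dots<\delta_k$. In the definition of type $(t,S)$, for $0\le t\le k$, replace the condition $\deg_x f<t$ by

$$f\in R_n\phi_1+\dots+R_n\phi_t.$$

For $t=0$ this means $f=0$.

Fact (B) remains true, with $e$ now an exponent vector. To see this, write $f=\sum_{s\le t}c_s\phi_s$, and suppose that every exponent of $a_n$ in $f$ is at most $e$. The same holds for each $c_s$, since the $\phi_s$ are linearly independent. Let $c_s'$ be the coefficient of $a_n^e$ in $c_s$. Then $f'=\sum_{s\le t}c_s'\phi_s$, and $f'$ vanishes at $a_j$ for $j\in S\setminus\{n\}$, as before. Finally, $c_t'$ is the coefficient of $a_n^{e+\delta_t}$ in $f(a_n)$, so $c_t'=0$ if $n\in S$.

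Fact (A) follows from (B). Starting from a nonzero $f$ of type $(t,S)$, take leading coefficients in $a_n,\dots,a_1$ in turn. The result is nonzero and has type $(t-|S|,\emptyset)$, so $t>|S|$.

The proof of Lemma 2 now applies word for word.

Pad the sets as in Section 3. For each $i$, choose a nonzero $f_i\in R_N[x]$ of type $(k,S_i)$, by solving $k-1$ homogeneous linear equations in $k$ unknowns. As in Section 3, Lemma 2 and $(\star)$ show that the coefficient matrix of $f_1,\dots,f_k$ in the basis $\phi_1,\dots,\phi_k$ has nonzero determinant. Since $K$ is infinite, we can give the padding variables values in $K$ that keep this determinant nonzero. This yields the required basis.

By (A), no nonzero $K$-linear combination of the $\phi_s$ vanishes at $k$ of the points $a_1,\dots,a_n$. Hence $(f_i(a_j))$ is MDS. $\blacksquare$
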